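\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mod}{\textnormal{Mod-}}
\newcommand{\fmod}{\textnormal{mod-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\fl}{fl}
\newcommand{\pp}{\textnormal{pp}}
\newcommand{\Tf}{\textnormal{Tf}}
\newcommand{\mcal}[1]{\mathcal{#1}}
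\newcommand{\mfrak}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\phi}{\varphi}

\title{Interpretation functors which are full on all modules, with applications to torsion-free modules over orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gregory proved that an interpretation functor which is full on a covariantly finite category of finitely presented modules, and which preserves finite presentation, is full on pure-injective modules. We show that on the module category of a Noether algebra such a functor is full on all modules. For Artin algebras, preservation of finite presentation is unnecessary, the result extends to functorially finite torsion and torsion-free classes, and the image of the functor is definable. For torsion-free modules over orders we obtain fullness whenever the target is pure-injective over the base ring, and this is optimal. For arbitrary definable categories we replace Gregory's finiteness hypotheses by a necessary and sufficient condition, and we show that fullness on pure-injectives can be tested on the indecomposable ones.
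\end{abstract}

\maketitle

\section{Introduction}

An interpretation functor is an additive functor between definable categories of modules which preserves products and direct limits. Equivalently, its values and their scalars are defined uniformly by pp formulae. Many of the functors used to compare categories of finitely presented modules are restrictions of interpretation functors, and they are often full without being faithful. This paper is about how far their fullness extends to large modules.

Let $\mcal{X}\subseteq\fmod R$ be covariantly finite, let $\mcal{C}=\langle\mcal{X}\rangle$ be the definable subcategory it generates and let $I:\mcal{C}\to\Mod S$ be an interpretation functor with $I\mcal{X}\subseteq\fmod S$. If $I$ is fully faithful on $\mcal{X}$ then it is fully faithful on $\mcal{C}$, by a result of Dean \cite[3.12]{Dean}. Without faithfulness, the strongest result we know of is the theorem of Gregory \cite[2.4]{Gregory}: if $I$ is full on $\mcal{X}$ then $I$ is full on pure-injectives. She also gives an example, on the torsion-free modules over a discrete valuation domain, in which $I$ is not full.

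Our main theorem (see \ref{noether} and \ref{artin}) removes pure-injectivity from the conclusion. A \textbf{Noether algebra} is an algebra over a commutative noetherian ring $k$ which is finitely generated as a $k$-module. It is an \textbf{Artin algebra} if $k$ is artinian.

\begin{theorem*}
Let $S$ be any ring.
\begin{enumerate}
\item Let $R$ be a Noether algebra and $I:\Mod R\to\Mod S$ an interpretation functor. If $I$ is full on pure-injectives, in particular if $I$ is full on $\fmod R$ and sends $\fmod R$ into $\fmod S$, then $I$ is full.
\item Let $R$ be an Artin algebra and let $\mcal{X}\subseteq\fmod R$ be functorially finite and closed under submodules or under quotients, for instance $\mcal{X}=\fmod R$. Every interpretation functor $I:\langle\mcal{X}\rangle\to\Mod S$ which is full on $\mcal{X}$ is full, and its essential image is definable.
\end{enumerate}
\end{theorem*}

In case (2) it follows that $I$ classifies all modules in $\langle\mcal{X}\rangle$ up to direct summands which it kills. As a small illustration of (1), the functor $M\mapsto pM$ is easily seen to be full on finitely generated abelian groups. One recovers the classical fact that every homomorphism $pM\to pN$ extends to $M\to N$ for arbitrary abelian groups $M,N$.

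The hypotheses of Gregory's theorem can also be weakened over every ring. Neither covariant finiteness nor preservation of finite presentation can simply be deleted (see \ref{nodelete}), but both can be replaced by an exact criterion. It uses the strictly atomic modules studied in \cite{Makkai,PrestAtomic,Rothmaler}. Every definable category has a \emph{test class} of such modules, and a covariantly finite $\mcal{X}$ is a test class for $\langle\mcal{X}\rangle$. We prove the following (see \ref{criterion} and \ref{atomic}).

\begin{theorem*}
Let $I:\mcal{C}\to\Mod S$ be an interpretation functor on any definable category.
\begin{enumerate}
\item $I$ is full on pure-injectives if and only if it is full on indecomposable pure-injectives.
\item If $I$ is full on a test class $\mcal{X}$, then $I$ is full on pure-injectives if and only if $IX$ is strictly $I\mcal{X}$-atomic for every $X\in\mcal{X}$.
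\end{enumerate}
\end{theorem*}

Finitely presented modules are always strictly atomic, so (2) contains Gregory's theorem.

The main application in \cite{Gregory} is to torsion-free modules over an order over a complete discrete valuation domain $k$. In section \ref{orders} we show that in this setting it is enough for the target of a morphism to be pure-injective as a $k$-module. For the functor of Ringel and Roggenkamp \cite{RR} this condition is also necessary.

Fullness on all modules fails over some von Neumann regular base rings, and for some functorially finite subcategories over finite-dimensional algebras (see \ref{regular} and \ref{kronecker}). We do not know whether part (1) of the main theorem holds for all noetherian rings.

The proof of the main theorem rests on Auslander's observation \cite{Auslander} that finitely presented functors have projective resolutions of length two. We use it to show that $I$ has weak adjoints on both sides whose failure to be true adjoints is controlled by two fixed modules. Background is recalled as it is needed, and our general reference is \cite{PSL}.

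\section{Interpretation functors which are full on pure-injectives}\label{general}

Modules are right modules and $(M,N)$ abbreviates $\Hom_R(M,N)$. A subcategory of $\Mod R$ is \textbf{definable} if it is cut out by conditions $\chi(M)=\omega(M)$ with $\chi,\omega$ pp formulae. We write $\langle\mcal{Y}\rangle$ for the smallest definable subcategory containing $\mcal{Y}$, and $\pp^l(\mcal{C})$ for the lattice of pp formulae in $l$ free variables modulo equivalence on $\mcal{C}$. The summands of direct sums, finite direct sums and products of copies of $T$ form the classes $\Add T$, $\add T$ and $\Prod T$ respectively. We use the following facts from \cite[Chapters 3, 4 and 18]{PSL}.
\begin{enumerate}[(F1)]
\item Definable subcategories are closed under products, direct limits, pure submodules, pure quotients, pure extensions and pure-injective hulls. If $\mcal{X}\subseteq\fmod R$ is covariantly finite then $\langle\mcal{X}\rangle$ consists of the direct limits of modules in $\mcal{X}$.
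\item Interpretation functors preserve pure-exact sequences and pure-injectivity, and preimages of definable subcategories are definable. If $\mcal{C}'$ is definable then $\langle I\mcal{C}'\rangle$ consists of the pure submodules of modules in $I\mcal{C}'$.
\item If $N$ is pure-injective and a tuple $b$ from $N$ satisfies every pp formula which $a$ satisfies in $M$, then some homomorphism $M\to N$ sends $a$ to $b$.
\item Every filter $p$ in $\pp^l(\mcal{C})$ is the pp-type of a tuple in a pure-injective module in $\mcal{C}$. This module can be taken indecomposable if $p$ is proper and for all $\chi_1,\chi_2\notin p$ there is $\chi\in p$ with $(\chi\wedge\chi_1)+(\chi\wedge\chi_2)\notin p$ (Ziegler's criterion \cite[4.4]{Ziegler}).
\item If all direct sums of copies of $T$ are pure-injective then all modules in $\langle T\rangle$ are pure-injective. If $T$ is a finite length module over a Noether algebra then $\langle T\rangle=\Add T=\Prod T$, and these modules are both pure-injective and pure-projective.
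\end{enumerate}

Fix a definable $\mcal{C}\subseteq\Mod R$ and an interpretation functor $I:\mcal{C}\to\Mod S$. Let $F=\phi/\psi$ be the pp-pair which gives $I$ as a functor to abelian groups. We say that $I$ is \textbf{full at $(M,N)$} if $(M,N)\to\Hom_S(IM,IN)$ is surjective, and \textbf{full at $N$} if this holds for all $M\in\mcal{C}$.

A subfunctor of $F^n$ is \textbf{$R$-definable} if it has the form $\chi/\psi^n$ for a pp formula $\chi$ with $\psi^n\leq\chi\leq\phi^n$ on $\mcal{C}$. We identify it with $\chi$. It is \textbf{$S$-definable} if it has the form $M\mapsto\theta(IM)$ for a pp formula $\theta$ over $S$. The $S$-definable subfunctors form a sublattice of the $R$-definable ones.

\begin{theorem}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item $I$ is full on pure-injectives.
\item $I$ is full on indecomposable pure-injectives.
\item For each $n$, every $R$-definable subfunctor of $F^n$ is $S$-definable.
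\item $I$ is full at every pure-injective module in $\mcal{C}$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (3) is due to Prest \cite[3.17]{PrestInt}, and a compactness argument like the one we give for (4) appears in the proof of \cite[2.4]{Gregory}. The new condition is (2). We need the following form of Ziegler's construction of indecomposable types.

\begin{lemma}\label{zorn}
Let $p_0$ be a filter in $\pp^l(\mcal{C})$ and let $\mcal{J}\subseteq\pp^l(\mcal{C})$ be non-empty, closed under sums and disjoint from $p_0$. Some tuple in an indecomposable pure-injective module in $\mcal{C}$ satisfies all formulae in $p_0$ and none in $\mcal{J}$.
\end{lemma}
\begin{proof}
Let $p\supseteq p_0$ be a filter maximal subject to being disjoint from $\mcal{J}$. If $\chi_1,\chi_2\notin p$ then there are $\chi\in p$ and $\omega_1,\omega_2\in\mcal{J}$ with $\chi\wedge\chi_i\leq\omega_i$. Since $\omega_1+\omega_2\notin p$, (F4) applies.
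\end{proof}

\begin{proof}[Proof of theorem \ref{criterion}]
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are trivial.

(2)$\Rightarrow$(3). Suppose that $G\subseteq F^n$ is $R$-definable but not $S$-definable. Apply \ref{zorn} to the filter generated by $G$ and the set of $S$-definable subfunctors contained in $G$. We get an indecomposable pure-injective $M$ and $a\in G(M)$ lying in no $S$-definable subfunctor contained in $G$. Hence the $S$-definable subfunctors which contain $a$ generate a filter omitting $G$. Apply \ref{zorn} to this filter and $\{G\}$. We get an indecomposable pure-injective $N$ and $b\in(IN)^n\setminus G(N)$ satisfying every pp formula which $a$ satisfies in $IM$. By (F2) and (F3) there is $g:IM\to IN$ with $g(a)=b$. If $g=If$ then $b\in G(N)$, so (2) fails.

(3)$\Rightarrow$(4). Let $N$ be pure-injective and $g:IM\to IN$. Take an unknown $x_u$ for each $u\in M$. Consider the system consisting of all linear relations holding in $M$ and, for each tuple $\mathbf{u}\in\phi(M)$, the condition that $x_{\mathbf{u}}$ lies in the coset $g(\mathbf{u}+\psi(M))$ of $\psi(N)$. Its solutions in $N$ are the homomorphisms $f$ with $If=g$.

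A finite subsystem involves the images under $g$ of a finite tuple $a\in(IM)^n$. For $N'\in\mcal{C}$ let $G(N')$ be the set of $b\in(IN')^n$ such that this subsystem, with $b$ in place of $g(a)$, is solvable in $N'$. Then $G$ is $R$-definable and $a\in G(M)$. As $G$ is $S$-definable, $g(a)\in G(N)$. So the system is finitely solvable in $N$, and therefore solvable.
\end{proof}

Let $\mcal{L}$ be a class of modules. A module $X$ is \textbf{strictly $\mcal{L}$-atomic} if every tuple $a$ from $X$ satisfies a pp formula $\theta$ such that, for all $Y\in\mcal{L}$ and $b\in\theta(Y)$, some homomorphism $X\to Y$ sends $a$ to $b$. Finitely presented modules have this property for every $\mcal{L}$.

We call $\mcal{X}\subseteq\mcal{C}$ a \textbf{test class} if its members are strictly $\mcal{C}$-atomic and every finitely presented $R$-module has a left $\mcal{C}$-approximation lying in $\mcal{X}$. By a theorem of Makkai \cite{Makkai}, in the form given in \cite[\S4]{PrestAtomic}, every $\mcal{C}$ has a test class. A covariantly finite $\mcal{X}\subseteq\fmod R$ is a test class for $\langle\mcal{X}\rangle$.

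Let $\mcal{X}$ be a test class. Approximating a free realisation of a pp formula $\chi$ gives $X\in\mcal{X}$ and a tuple $\mathbf{x}$ from $X$ such that $\chi(N)=\{f(\mathbf{x})\mid f\in(X,N)\}$ for all $N\in\mcal{C}$. We call $(X,\mathbf{x})$ a \textbf{$\mcal{C}$-free realisation} of $\chi$. It follows that $\langle\mcal{X}\rangle=\mcal{C}$, and that the $R$-definable subfunctors of $F^n$ are exactly the functors
\[G_{X,a}(N):=\{If(a)\mid f\in(X,N)\}\qquad(X\in\mcal{X},\ a\in(IX)^n).\]

\begin{theorem}\label{atomic}
Suppose that $I$ is full on a test class $\mcal{X}$. Then $I$ is full on pure-injectives if and only if $IX$ is strictly $I\mcal{X}$-atomic for all $X\in\mcal{X}$.
\end{theorem}
\begin{proof}
Let $X\in\mcal{X}$ and $a\in(IX)^n$. Since $I$ is full on $\mcal{X}$, a formula $\theta$ witnesses strict $I\mcal{X}$-atomicity for $a$ exactly when $\theta(IY)=G_{X,a}(Y)$ for all $Y\in\mcal{X}$. This is an equality of pp-definable subgroups, so it holds on $\mcal{X}$ exactly when it holds on $\langle\mcal{X}\rangle=\mcal{C}$. Now apply \ref{criterion}(3).
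\end{proof}

Over an Artin algebra the condition is often automatic.

\begin{cor}\label{automatic}
Let $R$ be an Artin algebra, $\mcal{X}\subseteq\fmod R$ functorially finite and $\mcal{C}=\langle\mcal{X}\rangle$. If $I$ is full on $\mcal{X}$ then $I$ is full on pure-injectives.
\end{cor}
\begin{proof}
Inverse limits are exact on finite length $k$-modules. So, by (F1), a right $\mcal{X}$-approximation of a finite length module is also a right $\mcal{C}$-approximation. Any $N\in\mcal{C}$ embeds purely in a product of finite length modules. Lifting along their approximations, $N$ embeds purely in a product of modules in $\mcal{X}$.

Suppose that $G=G_{X,a}$ is not $S$-definable. Every $S$-definable subfunctor containing $a$ contains $G$, so these subfunctors generate a filter omitting $G$. By (F4) there are $N\in\mcal{C}$ and $b\in(IN)^n\setminus G(N)$ satisfying every pp formula which $a$ satisfies in $IX$. Embedding $N$ purely in a product and projecting to a suitable factor, we may assume that $N\in\mcal{X}$. Then $IN$ is pure-injective, so some $g:IX\to IN$ sends $a$ to $b$. But $g=If$ for some $f$, so $b\in G(N)$. This is a contradiction.
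\end{proof}

\begin{example}\label{nodelete}
(a) Additive maps between finitely generated modules over the $p$-adic integers $\Z_p$ are continuous, hence linear. So the forgetful functor $\Mod\Z_p\to\Mod\Z$ is full on $\fmod\Z_p$. It is not full at $(\Q_p,\Q_p)$, although $\Q_p$ is injective. Thus some condition on the modules $IX$ is needed, even for Noether algebras.

(b) Let $\mcal{X}$ consist of the finite direct sums of the modules $\Q[t]/(t-n)$ with $n\geq1$. Restriction of scalars to $\Q[t^2]$ preserves finite presentation and is full on $\mcal{X}$. A non-principal ultraproduct of these simple modules is a non-zero $\Q(t)$-vector space, so $\Q(t)\in\langle\mcal{X}\rangle$. The automorphism $t\mapsto-t$ of $\Q(t)$ does not lift. Thus it is not enough to assume that $\mcal{X}$ consists of finitely presented modules and generates $\mcal{C}$.
\end{example}

\section{Interpretation functors which are full on all modules}\label{full}

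\begin{theorem}\label{noether}
Let $R$ be a Noether algebra and $I:\Mod R\to\Mod S$ an interpretation functor. If $I$ is full on pure-injectives then $I$ is full.
\end{theorem}

\begin{theorem}\label{artin}
Let $R$ be an Artin algebra, let $\mcal{X}\subseteq\fmod R$ be functorially finite and closed under submodules or under quotients, and let $\mcal{C}=\langle\mcal{X}\rangle$. Suppose that the interpretation functor $I:\mcal{C}\to\Mod S$ is full on $\mcal{X}$.
\begin{enumerate}
\item $I$ is full.
\item The essential image $\mcal{E}$ of $I$ is a definable subcategory of $\Mod S$.
\item Every $M\in\mcal{C}$ has the form $M'\oplus M''$, where $IM''=0$ and $M'$ has no non-zero summand killed by $I$. The functor $I$ induces a bijection from the isomorphism types of such modules $M'$ to the isomorphism types in $\mcal{E}$, and $M'$ is indecomposable if and only if $IM'$ is.
\end{enumerate}
\end{theorem}

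Two examples show that restrictions on $R$ and on $\mcal{X}$ are needed. Both satisfy all the hypotheses of \cite[2.4]{Gregory}. In both, $R$ is a ring of triangular $2\times2$ matrices over a ring $\Lambda$, so an $R$-module is a homomorphism $u:A\to B$ of $\Lambda$-modules.

\begin{example}\label{regular}
Let $\Lambda$ be von Neumann regular but not semisimple, and define $I:\Mod R\to\Mod\Lambda$ by $Iu=\ker u$. If $u$ is finitely presented then $\ker u$ is a summand of the finitely generated projective module $A$. So $I$ preserves finite presentation and is full on $\fmod R$. Let $J$ be a right ideal of $\Lambda$ which is not a summand. The modules $\Lambda\to\Lambda/J$ and $J\to0$ are both sent to $J$, and a lift of $1_J$ would give a retraction $\Lambda\to J$. So $I$ is not full.
\end{example}

\begin{example}\label{kronecker}
Let $\Lambda$ be the Kronecker algebra and let $\mcal{X}$ consist of the split monomorphisms of finite-dimensional modules. A finite-dimensional $u:A\to B$ has left $\mcal{X}$-approximation $1_B\oplus(0\to\coker u)$ and right $\mcal{X}$-approximation $1_A\oplus(0\to B)$. The functor $I:\langle\mcal{X}\rangle\to\Mod(\Lambda\times\Lambda)$ given by $Iu=(A,\coker u)$ is full on $\mcal{X}$.

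Every pure monomorphism is a direct limit of split ones, and so lies in $\langle\mcal{X}\rangle$. Since $\Lambda$ has infinite representation type, there is a non-split pure monomorphism $u:A\to B$. It has the same image under $I$ as $A\to A\oplus\coker u$, and a lift of the identity would split $u$. So $I$ is not full.
\end{example}

\subsection{Weak adjoints}\label{weak}

In this subsection $R$ is a Noether $k$-algebra, $\mcal{C}=\langle\mcal{X}\rangle$, and $I:\mcal{C}\to\Mod S$ is an interpretation functor which is full on pure-injectives. We treat three cases together.
\begin{itemize}
\item[(N)] $\mcal{X}=\fmod R$.
\item[(A)] $R$ and $\mcal{X}$ are as in \ref{artin}.
\item[(O)] $k$ is a complete discrete valuation domain with fraction field $K$, $R$ is a $k$-order in a separable $K$-algebra and $\mcal{X}$ is the category of $R$-lattices. Here $\mcal{C}$ consists of the $k$-torsion-free modules.
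\end{itemize}
Let $E$ be the minimal injective cogenerator of $\Mod k$ and let $D=\Hom_k(-,E)$. Call an ideal $\mfrak{n}$ of $k$ \textbf{cofinite} if $k/\mfrak{n}$ is artinian.

\begin{lemma}\label{AR}
Let $X\in\fmod R$ and let $\chi$ be a pp formula. For each ideal $\mfrak{n}$ of $k$ there is $t\geq1$ such that $\chi(X/X\mfrak{n}^t)$ and $\chi(X)$ have the same image modulo $\mfrak{n}$. Moreover, $X$ embeds purely in $\prod X/X\mfrak{n}$, where $\mfrak{n}$ runs over the cofinite ideals contained in any given cofinite ideal.
\end{lemma}
\begin{proof}
The group $\chi(X)\subseteq X^l$ is a projection of the kernel of a map $\alpha:X^p\to X^q$ given by a matrix over $R$. The Artin--Rees lemma gives $t$ with $\im\alpha\cap X^q\mfrak{n}^t\subseteq(\im\alpha)\mfrak{n}$, which proves the first claim. By Krull's intersection theorem, $\chi(X)=\bigcap(\chi(X)+X^l\mfrak{n})$, and the second claim follows.
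\end{proof}

Call a module \textbf{small} if it is a finite length module in $\mcal{X}$ in cases (N) and (A), or a lattice in case (O). Small modules are pure-injective and are finite direct sums of modules with local endomorphism rings. They generate $\mcal{C}$ as a definable subcategory; in case (N) this is by \ref{AR}. Let $\mcal{Y}$ be the class of indecomposable small modules $Y$ with $IY\neq0$.

We first reduce to the $k$-linear case. There is an epimorphism $(A^0,-)\to F$ of functors on $\mcal{C}$ with $A^0\in\mcal{X}$, so $\End(F)$ embeds in the finitely generated $k$-module $F(A^0)$. Hence the ring $S'$ of operators on $F$ generated by $S$ and $k$ is a Noether $k$-algebra. The graph of each element of $S'$ is $R$-definable, and so $S$-definable by \ref{criterion}. It follows that $S$-homomorphisms $IM\to IN$ are $S'$-linear, and that pure $S$-submodules of $IN$ are pure $S'$-submodules. So for all our statements we may replace $S$ by $S'$. \emph{From now on $S$ is a Noether $k$-algebra and $I$ is $k$-linear.}

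In particular $IX$ is finitely generated for $X\in\mcal{X}$, say by the tuple $a$. Since $G_{X,a}$ is $S$-definable, any $g:IX\to IN$ agrees on $a$ with some $If$. Thus
\begin{equation}\label{fpsource}
I\text{ is full at }(X,N)\text{ for all }X\in\mcal{X}\text{ and }N\in\mcal{C}.
\end{equation}
Also, $f:X\to N$ satisfies $If=0$ exactly when it sends finitely many fixed tuples into $\psi(N)$. So for each tuple $\mathbf{x}$ from $X$ the subgroup
\begin{equation}\label{kappa}
\kappa_{X,\mathbf{x}}(N):=\{f(\mathbf{x})\mid f\in(X,N),\ If=0\}
\end{equation}
is defined by a pp formula which does not depend on $N$.

\begin{lemma}\label{approx}
There is $\Omega\in\mcal{X}$ such that every $R$-module $M$ admits exact sequences of functors on $\mcal{C}$
\[(M^1,-)\to(M^0,-)\to(M,-)\to0\quad\text{and}\quad(-,M_1)\to(-,M_0)\to(-,M)\to0\]
with $M^0,M_0\in\mcal{C}$, $M^1\in\Add\Omega$ and $M_1\in\Prod\Omega$.
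\end{lemma}
\begin{proof}
In case (N) take $\Omega=0$ and $M^0=M_0=M$.

Suppose next that $\mcal{X}$, and hence $\mcal{C}$, is closed under submodules. This includes case (O). Let $M^0$ be the largest quotient of $M$ in $\mcal{C}$ and let $M^1=0$. Choose a right $\mcal{C}$-approximation $\Xi\to DR$ with kernel $\Omega\in\mcal{X}$. In case (A) a right $\mcal{X}$-approximation will do, as in the proof of \ref{automatic}. In case (O) take $\Hom_k(R,K)\to\Hom_k(R,K/k)$. This is an approximation because $\Ext^1_k(N,k)=0$ for torsion-free $N$, as $k$ is complete. Now embed $M$ in $(DR)^J$, let $M_0$ be its preimage in $\Xi^J$ and let $M_1=\Omega^J$.

Finally suppose that $\mcal{X}$, and hence $\mcal{C}$, is closed under quotients. Let $M_0$ be the largest submodule of $M$ in $\mcal{C}$ and let $M_1=0$. Choose a left $\mcal{X}$-approximation $R\to\Xi$ with cokernel $\Omega$, and an epimorphism $R^{(J)}\to M$. Let $M^0$ be the pushout of $M\leftarrow R^{(J)}\to\Xi^{(J)}$. It is a quotient of $\Xi^{(J)}$, and every map from $M$ to a module in $\mcal{C}$ extends to it. Let $M^1=\coker(M\to M^0)=\Omega^{(J)}$.
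\end{proof}

The point of the next proposition is that $T$ and $T_*$ do not depend on $W$.

\begin{proposition}\label{adjoints}
There are $T\in\mcal{X}$ and $T_*\in\mcal{C}$ with the following property. For every $S$-module $W$ there are modules $L,P\in\mcal{C}$, $U^1\in\Add T$ and $U_1\in\Prod T_*$, and maps
\[d:L\to U^1,\qquad\iota:W\to IL,\qquad e:U_1\to P,\qquad\varepsilon:IP\to W,\]
such that the following sequences of functors on $\mcal{C}$ are exact:
\begin{gather}
(U^1,-)\xrightarrow{(d,-)}(L,-)\xrightarrow{f\mapsto If\circ\iota}\Hom_S(W,I-)\to0,\label{left}\\
(-,U_1)\xrightarrow{(-,e)}(-,P)\xrightarrow{f\mapsto\varepsilon\circ If}\Hom_S(I-,W)\to0.\label{right}
\end{gather}
In case \textnormal{(N)}, $T_*=DT'$ for a finitely generated left $R$-module $T'$. In case \textnormal{(A)}, $T_*$ has finite length, and in case \textnormal{(O)} it has finite rank.
\end{proposition}
\begin{proof}
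We begin with a remark about functors on $\mcal{C}$ of either variance. Let
\[Q_1\xrightarrow{\partial}Q_0\to G\to0\quad\text{and}\quad Q_2'\xrightarrow{\partial'}Q_1'\xrightarrow{\partial'}Q_0'\to G'\to0\]
be exact, with all $Q_i$ and $Q_i'$ represented by modules in $\mcal{C}$. By Yoneda's lemma, any $\gamma:G\to G'$ lifts to a chain map $(\gamma_0,\gamma_1)$. Let $Z$ be the kernel of $(\gamma_0,-\partial'):Q_0\oplus Q_1'\to Q_0'$. A diagram chase shows that
\[Q_1\oplus Q_2'\to Z\to\ker\gamma\to0\]
is exact, where the first map is $(x,y)\mapsto(\partial x,\gamma_1x+\partial'y)$. The functor $Z$ is the restriction to $\mcal{C}$ of the functor represented by an $R$-module, namely a cokernel in the covariant case and a kernel in the contravariant case. Let $Z_1\to Z_0\to Z\to0$ be its presentation from \ref{approx}. Lifting $Q_1\oplus Q_2'\to Z$ to $Z_0$ gives an exact sequence
\begin{equation}\label{kernel}
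Q_1\oplus Q_2'\oplus Z_1\to Z_0\to\ker\gamma\to0.
\end{equation}

Since $\mcal{X}$ is covariantly finite, there is an exact sequence $(A^2,-)\to(A^1,-)\to(A^0,-)\to F\to0$ on $\mcal{C}$ with $A^i\in\mcal{X}$. The first two terms come from \cite[2.10]{Gregory}, and $A^2$ is a left $\mcal{X}$-approximation of $\coker(A^0\to A^1)$. A power $F^J$ is then resolved by the direct sums $(A^i)^{(J)}$. A free presentation of $W$ exhibits $\Hom_S(W,I-)$ as the kernel of a map $F^J\to F^{J'}$. So \eqref{kernel} gives \eqref{left} with $T=A^1\oplus A^2\oplus\Omega$.

By Auslander--Gruson--Jensen duality \cite[\S10.3]{PSL}, there is an exact sequence
\[0\to F\to-\otimes_RB_0\to-\otimes_RB_1\]
with $B_0,B_1$ finitely presented left modules. Hence $(-,DB_1)\to(-,DB_0)\to DF\to0$ is exact. Take right $\mcal{C}$-approximations $A_0\to DB_0$ and $A'\to DB_1$. Let $A_1$ be a right $\mcal{C}$-approximation of the pullback of $A_0\to DB_0\leftarrow A'$, and let $A_2$ be one of $\ker(A_1\to A_0)$. Then
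\[(-,A_2)\to(-,A_1)\to(-,A_0)\to DF\to0\]
is exact on $\mcal{C}$. In case (N) we get $A_1=DB_1$ and $A_2=D\coker(B_0\to B_1)$. In case (A) all these modules can be taken of finite length. In case (O) each $DB_i$ embeds in a finite power of $DR$, so the construction in \ref{approx} gives $A_0$ and $A'$ of finite rank. The pullback and the kernel then lie in $\mcal{C}$ and have finite rank.

A power $(DF)^J$ is resolved by the products $A_i^J$. We have $\Hom_S(I-,DS)\cong DF$, and $W$ is the kernel of a map $(DS)^J\to(DS)^{J'}$. So $\Hom_S(I-,W)$ is the kernel of a map $(DF)^J\to(DF)^{J'}$, and \eqref{kernel} gives \eqref{right} with $T_*=A_1\oplus A_2\oplus\Omega$.
\end{proof}

We keep this notation from now on. When $W=IN$ with $N\in\mcal{C}$, the identity of $W$ gives maps $\mu:L\to N$ and $\eta:N\to P$ with
\[I\mu\circ\iota=1_W=\varepsilon\circ I\eta.\]
We will repeatedly use the following evident principle.
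\begin{equation}\label{retract}
\text{If $I$ is full at $N'$ and $p:N'\to N$ makes $Ip$ a split epimorphism, then $I$ is full at $N$.}
\end{equation}

\begin{lemma}\label{factor}
Let $Y\in\mcal{Y}$ and let $f$ be a morphism in $\mcal{C}$ with $If=0$. If $f$ has domain $Y$ then it factors through a module in $\Add T$. If $f$ has codomain $Y$ then it factors through a module in $\Prod T_*$.
\end{lemma}
\begin{proof}
Take $W=IY$. As $\End(Y)$ is local and $IY\neq0$, any endomorphism $u$ of $Y$ with $Iu=1$ is invertible. By \eqref{fpsource} there is $h:Y\to L$ with $Ih=\iota$, so $\mu h$ is invertible. If $f$ has domain $Y$ then $f\mu$ factors through $d$ by \eqref{left}. Hence $f=f\mu h(\mu h)^{-1}$ factors through $U^1$.

Since $Y$ is pure-injective there is $r:P\to Y$ with $Ir=\varepsilon$, so $r\eta$ is invertible. If $f$ has codomain $Y$ then $\eta f$ factors through $e$ by \eqref{right}. Hence $f=(r\eta)^{-1}r\eta f$ factors through $U_1$.
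\end{proof}

\begin{lemma}\label{leftpure}
Let $N\in\mcal{C}$ and $W=IN$. Then $L$ embeds purely in $N'\oplus U^1$ for some $N'\in\langle\mcal{Y}\rangle$.
\end{lemma}
\begin{proof}
The modules $M\in\mcal{C}$ with $IM\in\langle I\mcal{Y}\rangle$ form a definable subcategory containing all small modules. So $W\in\langle I\mcal{Y}\rangle$, and by (F2) there is a pure embedding $w:W\to IN'$ with $N'\in\langle\mcal{Y}\rangle$. Write $w=If\circ\iota$ with $f:L\to N'$.

Let $j:L\to H$ be a pure-injective hull. As $IH$ is pure-injective, $Ij\circ\iota$ extends along $w$ to a map $IN'\to IH$. By \ref{criterion} this map is $Ih$ for some $h:N'\to H$. Then $I(j-hf)\circ\iota=0$, so $j-hf$ factors through $d$. Thus the pure embedding $j$ factors through $(f,d):L\to N'\oplus U^1$, which is therefore pure.
\end{proof}

\begin{lemma}\label{rightpure}
Let $N\in\mcal{C}$ and $W=IN$. The map $(\eta,e):N\oplus U_1\to P$ is a pure epimorphism. Let $N_1$ be its kernel.
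\begin{enumerate}
\item If $N_1$ is pure-injective then $I$ is full at $N$.
\item If $\mcal{V}\subseteq\mcal{C}$ is definable, $T_*\in\mcal{V}$ and $N\in\langle\mcal{Y}\cup\mcal{V}\rangle$, then $N_1\in\mcal{V}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every map from a finitely presented module to $P$ factors through some $v:X\to P$ with $X\in\mcal{X}$. By \eqref{fpsource}, $\varepsilon\circ Iv=Iw$ for some $w:X\to N$. Then $\varepsilon\circ I(v-\eta w)=0$, so $v-\eta w$ factors through $e$. Hence $v$ factors through $(\eta,e)$, which proves purity.

(1) In this case $(\eta,e)$ splits, say $\eta r+er'=1_P$. Applying $\varepsilon\circ I(-)$ gives $Ir=\varepsilon$. By \eqref{right}, any $g:IM\to IN$ has the form $\varepsilon\circ If=I(rf)$.

(2) Write $(\nu,\nu'):N_1\to N\oplus U_1$ for the inclusion. From $\eta\nu+e\nu'=0$ we get $I\nu=0$. Let $\omega\leq\chi$ be pp formulae which agree on $\mcal{V}$. Let $(X,\mathbf{x})$ be a $\mcal{C}$-free realisation of $\chi$ with $X\in\mcal{X}$, and let $\kappa=\kappa_{X,\mathbf{x}}$ be as in \eqref{kappa}.

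For $M\in\mcal{V}$ we have $\kappa(M)\subseteq\chi(M)=\omega(M)$. For $M\in\mcal{Y}$, every $f:X\to M$ with $If=0$ factors through a module in $\mcal{V}$ by \ref{factor}, so again $\kappa(M)\subseteq\omega(M)$. Hence $\kappa(N)\subseteq\omega(N)$.

Now let $a\in\chi(N_1)$, so that $a=f(\mathbf{x})$ for some $f:X\to N_1$. Then $\nu(a)\in\kappa(N)\subseteq\omega(N)$ and $\nu'(a)\in\chi(U_1)=\omega(U_1)$. By purity $a\in\omega(N_1)$. So $N_1$ satisfies all the conditions defining $\mcal{V}$.
\end{proof}

\subsection{Artin algebras}

\begin{proof}[Proof of theorem \ref{artin}]
By \ref{automatic} we are in case (A). Enlarging $T$, we may assume that $T_*\in\add T$. Let $\mcal{V}=\Add T$, a definable subcategory consisting of pure-injectives.

(1) Let $N\in\mcal{C}$ and $W=IN$. By \ref{leftpure}, $L\in\langle\mcal{Y}\cup\mcal{V}\rangle$. Applying \ref{rightpure} to $L$ shows that $I$ is full at $L$. As $I\mu$ is a split epimorphism, $I$ is full at $N$ by \eqref{retract}.

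(2) Let $W\in\langle I\mcal{C}\rangle$. A pure embedding of $W$ into a module in $I\mcal{C}$ factors through $\iota$, so $\iota$ is pure. Hence $C=\coker\iota$ lies in $\langle I\mcal{C}\rangle$, and there is a pure embedding $c:C\to IN$ with $N\in\mcal{C}$. By (1), the composite $IL\to C\to IN$ is $If$ for some $f$. As $If\circ\iota=0$, the map $f$ factors through $d$. So $c$ factors through the map $C\to IU^1$ induced by $Id$, and this map is therefore a pure embedding. Since $IT$ has finite length, (F5) shows that $C$ is pure-projective. Thus $W$ is a summand of $IL$.

Let $T_0$ be the sum of the indecomposable summands of $T$ killed by $I$. By Zorn's lemma and (F5), $L$ has a maximal pure submodule belonging to $\Add T_0$, and it is a summand. A complement $L'$ has no non-zero summand in $\Add T_0$, and $IL'=IL$.

We claim that the kernel of the surjection $\End(L')\to\End(IL')$ is a nil ideal. Let $Iu=0$. By \eqref{left} we can write $u=\beta\alpha$ with $\alpha:L'\to\bigoplus T_\lambda$ and $\beta:\bigoplus T_\lambda\to L'$, where the $T_\lambda$ are indecomposable summands of $T$. Put $v=\alpha u\beta=(\alpha\beta)^2$. If a component $T_\lambda\to T_{\lambda'}$ of $v$ were invertible, then $T_\lambda$ would be killed by $I$ and would be a summand of $L'$. So all components of $v$ lie in the radical of $\add T$, which is nilpotent. Hence $v^n=0$ for some $n$, and $u^{2n+1}=\beta v^n\alpha=0$.

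Idempotents lift modulo nil ideals. So $L'$ has a summand $L_W$ with $IL_W\cong W$, and $\End(L_W)\to\End(W)$ is surjective with nil kernel. In particular $\mcal{E}=\langle I\mcal{C}\rangle$.

(3) The last property of $L_W$ shows that it has no non-zero summand killed by $I$, and that it is indecomposable exactly when $W$ is. Suppose that $IM\cong W$. Lift an isomorphism and its inverse to maps $L_W\to M\to L_W$. Their composite differs from the identity by a nilpotent element, so it is invertible. Hence $M\cong L_W\oplus M''$ with $IM''=0$. If $M$ has no non-zero summand killed by $I$ then $M\cong L_W$.
\end{proof}

\subsection{Noether algebras}

We are now in case (N). The module $T$ need not be pure-injective. We deal with this by passing to a quotient of $R$ over which the finite length modules killed by $I$ have a common cofinite annihilator.

Write $\fl X$ for the largest finite length submodule of a finitely generated module $X$. Fix a cofinite ideal $\mfrak{a}$ of $k$ which annihilates $\fl T$ and $\fl T'$. Let $\kappa=\kappa_{R,1}$ be as in \eqref{kappa}. Then $\kappa(R)$ is a two-sided ideal of $R$, and so is
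\[\mfrak{j}:=\kappa(R)\mfrak{a}.\]
For a module $N$, let $N[\mfrak{j}]$ be the submodule $\{u\in N\mid u\mfrak{j}=0\}$.

\begin{lemma}\label{ideal}
Let $Y\in\mcal{Y}$ and let $Z$ be a finite length module with $IZ=0$.
\begin{enumerate}
\item A map killed by $I$ with domain $Y$ factors through a module in $\add(\fl T)$. A map killed by $I$ with domain or codomain $Y$ is annihilated by $\mfrak{a}$.
\item $Y\mfrak{j}=0$.
\item If $Z\mfrak{j}=0$ then $Z\mfrak{a}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For maps with domain $Y$ this follows from \ref{factor}, because $Y$ has finite length. A map with codomain $Y$ factors through some $h:\Hom_k(T',E^J)\to Y$, again by \ref{factor}. Let $T''=T'/\fl T'$, and let $\mfrak{m}$ be a maximal ideal of $k$ with $r$ generators. These generators define an injection $T''\to(T'')^r$. Dualising shows that the submodule $H=\Hom_k(T'',E^J)$ satisfies $H\mfrak{m}=H$. This holds for every $\mfrak{m}$ and $h(H)$ has finite length, so $h(H)=0$. Thus $h$ factors through $\Hom_k(\fl T',E^J)$, which is annihilated by $\mfrak{a}$.

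(2) For $y\in Y$ and $w\in\kappa(R)$, the map $R\to Y$ with $1\mapsto yw$ is killed by $I$. So $yw\mfrak{a}=0$ by (1).

(3) Let $\mfrak{n}$ be a cofinite ideal annihilating $Z$, and choose $t$ as in \ref{AR} for the module $R$ and the formula $\kappa$. Decompose $R/R\mfrak{n}^t=Y'\oplus Z'$, where $Y'$ is a direct sum of modules in $\mcal{Y}$ and $IZ'=0$. Write $1=y+w$ accordingly. Then $w\in\kappa(R/R\mfrak{n}^t)$, so $w$ is congruent modulo $\mfrak{n}$ to some $w_0\in\kappa(R)$. Let $z\in Z$. The map $Y'\to Z$ given by $r\mapsto zr$ is killed by $I$, so $zy\mfrak{a}=0$ by (1). Therefore $z\mfrak{a}=zw_0\mfrak{a}\subseteq Z\mfrak{j}=0$.
\end{proof}

\begin{lemma}\label{section}
For every $R$-module $N$, the map $\sigma_N:I(N[\mfrak{j}])\to IN$ induced by the inclusion is a split epimorphism.
\end{lemma}
\begin{proof}
Let $T_1=(\fl T)[\mfrak{j}]$. Since $\mfrak{j}$ is finitely generated, $N\mapsto I(N[\mfrak{j}])$ and $N\mapsto\ker\sigma_N$ are interpretation functors. Consider the class of modules $N$ such that $\sigma_N$ is a pure epimorphism and $\ker\sigma_N\in\Add IT_1$. The first condition says that $\sigma_N$ is surjective on the solution set of each pp formula. So, by (F2) and (F5), this class is definable.

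It contains $\mcal{Y}$ by \ref{ideal}(2). Let $Z$ be a finite length module with $IZ=0$, so that $\ker\sigma_Z=I(Z[\mfrak{j}])$. If $Y\in\mcal{Y}$ is a summand of $Z[\mfrak{j}]$, then the inclusion $Y\to Z$ factors through some $(\fl T)^n$ by \ref{ideal}(1). Applying $(-)[\mfrak{j}]$ shows that the split inclusion $Y\to Z[\mfrak{j}]$ factors through $T_1^n$. So $Y\in\add T_1$, and therefore $\ker\sigma_Z\in\add IT_1$.

Thus the class contains all finite length modules, and hence all modules. Modules in $\Add IT_1$ are pure-injective, so $\sigma_N$ splits.
\end{proof}

\begin{proof}[Proof of theorem \ref{noether}]
We show that $I$ is full at every module $N$. By \ref{section} and \eqref{retract} we may assume that $N\mfrak{j}=0$. Let $W=IN$. Then $\mu:L\to N$ factors through $\overline{L}=L/L\mfrak{j}$. So, by \eqref{retract} again, it is enough to show that $I$ is full at $\overline{L}$.

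Tensor the pure embedding of \ref{leftpure} with $R/\mfrak{j}$. As $\mfrak{j}$ annihilates $\langle\mcal{Y}\rangle$, we find that $\overline{L}\in\langle\mcal{Y}\cup\{\overline{T}\}\rangle$, where $\overline{T}=T/T\mfrak{j}$.

For a cofinite ideal $\mfrak{n}\subseteq\mfrak{a}$, write $\overline{T}/\overline{T}\mfrak{n}=Y'\oplus Z$, where $Y'$ is a direct sum of modules in $\mcal{Y}$ and $IZ=0$. By \ref{ideal}(3), $Z\mfrak{a}=0$. Hence $Z$ is a summand of the finite length module $T_2=\overline{T}/\overline{T}\mfrak{a}$. By \ref{AR}, $\overline{T}\in\langle\mcal{Y}\cup\{T_2\}\rangle$.

So $\overline{L}\in\langle\mcal{Y}\cup\mcal{V}\rangle$, where $\mcal{V}=\langle T_*\oplus T_2\rangle$. Each direct sum $T_*^{(J)}=\Hom_k(T',E^{(J)})$ is pure-injective, since $E^{(J)}$ is an injective $k$-module. By (F5), all modules in $\mcal{V}$ are pure-injective. Now \ref{rightpure} shows that $I$ is full at $\overline{L}$.
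\end{proof}

\section{Applications to torsion-free modules over orders}\label{orders}

In this section we are in case (O). So $k$ is a complete discrete valuation domain with uniformiser $\pi$ and fraction field $K$, and $R$ is a $k$-order in a separable $K$-algebra. We write $\Tf_R$ for the category of $k$-torsion-free $R$-modules.

The divisible modules in $\Tf_R$ are flat and injective over $R$. So each $N\in\Tf_R$ is the direct sum of its largest divisible submodule $N_d$ and a reduced module. We use the standard facts that a reduced torsion-free $k$-module of finite rank is free, and that the following are equivalent for $N\in\Tf_R$:
\begin{itemize}
\item $N$ is pure-injective over $k$;
\item $\Ext^1_k(K,N)=0$;
\item $N/N_d$ is $\pi$-adically complete.
\end{itemize}

\begin{theorem}\label{ordertheorem}
Let $I:\Tf_R\to\Mod S$ be an interpretation functor which is full on pure-injectives, for instance one which is full on lattices and sends them into $\fmod S$. Then $I$ is full at every $N\in\Tf_R$ which is pure-injective as a $k$-module.
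\end{theorem}

\begin{lemma}\label{complete}
Let $T$ be a lattice. If $N\in\langle T\rangle$ is pure-injective over $k$ then it is pure-injective over $R$.
\end{lemma}
\begin{proof}
We may assume that $N$ is complete. The quotient $Q$ of the pure-injective hull of $N$ by $N$ lies in $\langle T\rangle$. It suffices to show that all pure extensions of $Q$ by $N$ split.

Since $\add T$ is covariantly finite, $Q$ is a direct limit of modules in $\add T$. So $V=(T,Q)$ is flat over the order $\Delta=\End(T)$, and $V\otimes_\Delta T\cong Q$. A projective resolution $V_\bullet$ of $V$ is pure-exact, so $V_\bullet\otimes_\Delta T$ is a pure-projective resolution of $Q$. The group of pure extensions is therefore the first cohomology of the complex $\Hom_\Delta(V_\bullet,H)$, where $H=(T,N)$.

The $k$-module $H$ is the kernel of a map between finite powers of $N$. Hence $H$, and each term of the complex, is complete and torsion-free. Modulo $\pi$ the complex becomes $\Hom_{\Delta/\pi\Delta}(V_\bullet/V_\bullet\pi,H/H\pi)$. This is exact in positive degrees, because $V/V\pi$ is flat, and so projective, over the artinian ring $\Delta/\pi\Delta$. Thus every $1$-cocycle has the form $\partial y+\pi z$ with $z$ again a cocycle. Iterating and using completeness, every $1$-cocycle is a coboundary.
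\end{proof}

\begin{proof}[Proof of theorem \ref{ordertheorem}]
We use the reductions and notation of subsection \ref{weak}. The module $T_*$ is the direct sum of a lattice and a divisible module, so it is pure-injective. Enlarging $T$, we may assume that $R$ and this lattice are summands of $T$. Then $\mcal{V}=\langle T\rangle$ contains all flat modules and contains $T_*$.

As $N_d$ is injective, $I$ is full at $N_d$. So we may assume that $N$ is complete. For $W=IN$, the map $\mu:L\to N$ then factors through the completion $\widehat{L}$. The cokernel of the embedding $L/L_d\to\widehat{L}$ is torsion-free and divisible, hence flat, so this embedding is pure. By \ref{leftpure} and (F1), $\widehat{L}\in\langle\mcal{Y}\cup\mcal{V}\rangle$. By \eqref{retract} we may replace $N$ by $\widehat{L}$, and so assume that $N$ is complete and lies in $\langle\mcal{Y}\cup\mcal{V}\rangle$.

Now take $W=IN$ for this $N$, and consider the exact sequence of \ref{rightpure}
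\[0\to N_1\to N\oplus U_1\to P\to0,\]
in which $N_1\in\langle T\rangle$. By \ref{rightpure}(1) and \ref{complete}, it remains to show that $\Ext^1_k(K,N_1)=0$. Both $N$ and $U_1$ are pure-injective over $k$. So it is enough to lift every $k$-linear map $K\to P$ to $U_1$.

Since $k$ is hereditary, the $k$-modules $H$ with $\Hom_k(K,H)=0=\Ext^1_k(K,H)$ are closed under kernels and cokernels. They include $N$, and hence include $IN=\coker((A^1,N)\to(A^0,N))$. On the other hand $IP_d$ is a $K$-vector space. So $\Hom_S(IP_d,IN)=0$, and by \eqref{right} the inclusion $P_d\to P$ factors through $e$. Every map $K\to P$ has image in $P_d$, and therefore lifts.
\end{proof}

Finally we show that \ref{ordertheorem} cannot be improved. Let $\Gamma$ be a hereditary order with $R\subseteq\Gamma\subseteq KR$, and let $\mfrak{i}\subseteq\rad R$ be an ideal of $\Gamma$ containing a power of $\pi$. The functor of Ringel and Roggenkamp \cite{RR} sends $M\in\Tf_R$ to
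\[\mathbb{F}M=(M/M\mfrak{i}\to M\Gamma/M\mfrak{i}),\]
viewed as a module over a triangular matrix ring. By \cite[3.4]{Gregory}, $\mathbb{F}$ is an interpretation functor which is full on pure-injectives and kills exactly the divisible modules.

\begin{cor}
The functor $\mathbb{F}$ is full at $N\in\Tf_R$ if and only if $N$ is pure-injective as a $k$-module. Two complete modules $M,N\in\Tf_R$ are isomorphic if and only if $\mathbb{F}M\cong\mathbb{F}N$.
\end{cor}
\begin{proof}
Some power of $\mfrak{i}$ lies in $\pi R$. So if $M$ is complete and $u\in\End(M)$ satisfies $\mathbb{F}u=1$, then some power of $1-u$ maps $M$ into $M\pi$, and hence $u$ is invertible. Together with \ref{ordertheorem}, this proves the second statement. The same theorem gives the ``if'' part of the first.

Conversely, suppose that $\mathbb{F}$ is full at $N$. We may assume that $N$ is reduced. The embedding $i:N\to\widehat{N}$ is pure with divisible cokernel, so $\mathbb{F}i$ is an isomorphism. Lift its inverse to $f:\widehat{N}\to N$. Then $\mathbb{F}(i\circ f)=1$, so $i\circ f$ is invertible. Hence $i$ is surjective and $N$ is complete.
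\end{proof}

\end{document}
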